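\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\uB}{\underline{B}}
\newcommand{\um}{\underline{m}}
\newcommand{\uQ}{\underline{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{The Exact Range of Mass Flux for Steady Subsonic\\
Euler Flows through Infinitely Long Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We determine the mass fluxes for which a steady subsonic Euler flow with a given upstream Bernoulli function passes through a two dimensional infinitely long nozzle. Under the hypotheses of Xie and Xin on the Bernoulli function, and for walls of class $C^{3,1}$, these fluxes form exactly one open interval. Its lower end is explicit. Toward its upper end the maximal Mach number increases strictly to one, and no subsonic flow exists for any larger flux. The main difficulty is that, with vorticity, flows of different fluxes solve different equations, and the sonic speed may first be reached in the interior. We prove that the pressure is semiconvex along streamlines, uniformly up to the sonic state. This yields a Hopf lemma for the linearized problem which does not depend on the ellipticity, and it also controls interior maxima of the Mach number. Finally, an example shows that the admissible fluxes can form a disconnected set when the variation of the Bernoulli function is not small in terms of the nozzle.

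\section{Introduction and Main Results}\label{S1}

A basic question on subsonic flows in a channel, which goes back to Bers \cite{Bers}, is how much gas the channel can carry. For potential flows in infinitely long nozzles, Xie and Xin \cite{XX1} in two dimensions, and Du, Xin and Yan \cite{DXY} in higher dimensions, constructed subsonic flows for all mass fluxes below a critical value, at which the maximal speed becomes sonic. Plane potential flows with different fluxes can be compared by the maximum principle, as in \cite{G}. Their regularity at the critical flux and the location of their sonic points were studied by Wang and Xin \cite{WX}.

For flows with vorticity, Xie and Xin \cite{XX} prescribed the Bernoulli function in the upstream. When its variation $\delta$ is small, they obtained a unique subsonic flow for each flux $m\in(\delta^{1/4},\hat m)$. They described $\hat m$ by an alternative: either the flows approach the sonic state, or they cannot be continued in a uniformly subsonic way to an interval just above $\hat m$. This was extended to the full Euler system by Chen, Deng and Xiang \cite{CDX}. With the upstream velocity prescribed, large vorticity was treated by Du, Xie and Xin \cite{DXX} for convex profiles, and by Chen, Huang, Wang and Xiang \cite{CHWX} without convexity. In \cite{CHWX} the critical flux is again described by an alternative. Recently Chen, Deng and You \cite{CDY} allowed general upstream data and continued the flow in the amplitude of the walls until it becomes sonic or loses the positivity of its horizontal mass flux.

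These results on rotational flows construct one interval of parameters. They do not decide whether subsonic flows exist again further on. In this paper we show that, in the setting of \cite{XX} with $C^{3,1}$ walls, they do not. We also show that this conclusion, unlike the existence theory, is false without a smallness condition.

The flows are governed by the steady isentropic Euler equations
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=0,\qquad \bu=(u,v),
\end{equation}
where $p=p(\rho)$ is smooth for $\rho>0$, with $p'>0$ and $p''\ge0$. Write $c=\sqrt{p'}$, $q=|\bu|$ and $M=q/c$. Let $h$ be the enthalpy, $h'=p'/\rho$, and let $B_0=\inf h$. The nozzle is $\Omega=\{f_1(x_1)<x_2<f_2(x_1)\}$, with walls $S_i=\{x_2=f_i(x_1)\}$. As in \cite{XX}, for some $\alpha\in(0,1)$ and $a<b$,
\begin{equation}\label{nozzle}
f_1<f_2,\qquad \|f_i\|_{C^{2,\alpha}(\R)}<\infty,\qquad
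(f_1,f_2)\to\begin{cases}(0,1),&x_1\to-\infty,\\ (a,b),&x_1\to+\infty.\end{cases}
\end{equation}
The upstream Bernoulli function $B$ satisfies
\begin{equation}\label{Bcond}
\min_{[0,1]}B=\uB>B_0,\qquad \|B'\|_{C^{0,1}([0,1])}=\delta .
\end{equation}
For small fluxes only, we also use the sign condition of \cite{XX},
\begin{equation}\label{sign}
B'(0)\le0\le B'(1).
\end{equation}

By a \emph{subsonic flow with mass flux $m$} we mean a bounded solution of (\ref{euler}) in $C^1(\Omega)\cap C(\bar\Omega)$ which is tangent to the walls and satisfies
\[
\int_{f_1(x_1)}^{f_2(x_1)}\rho u\,dx_2=m,\qquad \rho>0,\ u>0\ \text{ in }\Omega,\qquad \Mx:=\sup_\Omega M<1,
\]
and for which $(\rho,u,v)\to(\rho_0,u_0(x_2),0)$ as $x_1\to-\infty$, locally uniformly in $x_2\in(0,1)$. Here $\rho_0$ is a constant, $u_0>0$ on $[0,1]$, and $u_0^2/2+h(\rho_0)=B$. Let $\cM$ be the set of $m$ for which such a flow exists, and put
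\[
\um=h^{-1}(\uB)\int_0^1\sqrt{2(B(s)-\uB)}\,ds .
\]

Our main results are the following.

\begin{thm}\label{T1}
Let $\Omega$ satisfy (\ref{nozzle}) and let $\uB>B_0$. For every sufficiently small $m_0>0$ there is $\delta_0>0$ such that, if $B$ satisfies (\ref{Bcond}) with $\delta\le\delta_0$, then there is $\hat m>m_0$ with the following properties.
\begin{enumerate}
\item (Existence and uniqueness) There is exactly one subsonic flow for each $m\in[m_0,\hat m)$, and, if (\ref{sign}) holds, for each $m\in(\um,\hat m)$. There is none for $m\le\um$.
\item (Regularity and far fields) These flows belong to $C^{1,\alpha}(\bar\Omega)$ and satisfy $\inf u>0$. At both ends they converge, together with their first derivatives, to parallel flows of constant density.
\item (Sonic limit) $\Mx(m)\to1$ as $m\uparrow\hat m$.
\item (Sharpness of the critical flux) Suppose that $\|f_i\|_{C^{3,1}(\R)}<\infty$. Then there is no subsonic flow for any $m\ge\hat m$, and
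\begin{equation}\label{mono}
\Mx(m'')-\Mx(m')\ge C^{-1}(m''-m')\qquad\text{for } m_0\le m'<m''<\hat m,
\end{equation}
with $C$ independent of $B$. In particular, $\cM=(\um,\hat m)$ if (\ref{sign}) holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
For every $\uB>B_0$ and $\delta_1>0$ there are a smooth $B$ satisfying (\ref{Bcond}) with $\delta\le\delta_1$ and $B'(0)=B'(1)=0$, a smooth nozzle which is straight outside a bounded set, and fluxes $m_1<m_2<m_3$, such that
\[
m_1\in\cM,\qquad m_2\notin\cM,\qquad m_3\in\cM .
\]
\end{thm}

\begin{rmk}
{\rm The main new statements are part 4 of Theorem \ref{T1} and Theorem \ref{T2}. The latter shows that $\delta_0$ must depend on the nozzle. Parts 1--3 replace the lower bound $\delta^{1/4}$ of \cite{XX} by the optimal one, $\um=O(\delta^{1/2})$, and remove both the second alternative and the condition $B'(0)=B'(1)=0$ from the description of $\hat m$. Their proof combines known tools: the stream function formulation of \cite{XX}, the sliding method \cite{BN}, used for nozzle flows in \cite{CHWX}, and continuation in Lagrangian coordinates as in \cite{CDY}.}
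\end{rmk}

\begin{rmk}
{\rm Part 4 puts no condition on the shape of the nozzle. Flat throats and choking at infinity are allowed. However, we do not know whether it holds for walls which are only $C^{2,\alpha}$. As in \cite{XX}, flows with reversed or closed streamlines are not considered.}
\end{rmk}

In Section \ref{S2} we introduce the stream function and study how its equation depends on $m$. Parts 1--3 of Theorem \ref{T1} are proved in Section \ref{S3}. Section \ref{S4} contains the estimates which are uniform up to the sonic state. They are applied in Section \ref{S5} to the derivative of the flow with respect to $m$, and part 4 follows in Section \ref{S6}. Theorem \ref{T2} is proved in Section \ref{S7}.

\section{Formulation in Terms of the Stream Function}\label{S2}

For $t>B_0$ define the stagnation density $\bar\varrho(t)$ and the sonic density $\varrho(t)<\bar\varrho(t)$ by $h(\bar\varrho)=t$ and $h(\varrho)+c^2(\varrho)/2=t$; see \cite[Section 2]{XX}. Let $\bar B=\max B$. We always take $\delta$ so small, in terms of $p$ and $\uB$ only, that $\bar\varrho(\uB)-\varrho(\bar B)\ge C^{-1}$.

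The upstream state of a subsonic flow has $\rho_0\in(\varrho(\bar B),\bar\varrho(\uB))$. Put
\[
j(s)=\rho_0u_0(s)=\rho_0\sqrt{2(B(s)-h(\rho_0))},\qquad w_0(s)=1-u_0^2(s)/c^2(\rho_0)>0 .
\]
Then $\partial j/\partial\rho_0=-c^2w_0/u_0<0$. Thus $\rho_0\mapsto m=\int_0^1j\,ds$ is a diffeomorphism onto an interval $(\um,\bar m)$, where $\bar m\ge C^{-1}$, and $\min w_0\to0$ as $m\uparrow\bar m$. In particular,
\begin{equation}\label{nec}
\cM\subset(\um,\bar m).
\end{equation}
For $m\in(\um,\bar m)$ define
\[
\Psi(s)=\int_0^sj,\qquad \cB=B\circ\Psi^{-1}\in C^{1,1}([0,m]),\qquad \beta=\partial_m\cB .
\]

Given a subsonic flow, let $\nabla\psi=(-\rho v,\rho u)$ and $\psi=0$ on $S_1$. Since $u>0$, every streamline is a graph coming from the upstream, so $q^2/2+h(\rho)=\cB(\psi)$. By the identity
\[
\bu\cdot\nabla\bu+\nabla h=\nabla(q^2/2+h)-\rho^{-1}\Div(\nabla\psi/\rho)\nabla\psi ,
\]
the stream function solves
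\begin{equation}\label{P}
\left\{\begin{aligned}
&\Div\frac{\nabla\psi}{\rho}=\rho\cB'(\psi),\qquad h(\rho)+\frac{|\nabla\psi|^2}{2\rho^2}=\cB(\psi)\quad\text{in }\Omega,\\
&\psi|_{S_1}=0,\qquad \psi|_{S_2}=m,\qquad 0\le\psi\le m,\qquad \Mx<1 .
\end{aligned}\right.
\end{equation}
Conversely, every solution of (\ref{P}) gives a solution of (\ref{euler}). With $e=\bu/q$, the equation has the nondivergence form
\begin{equation}\label{nondiv}
a_{ij}\partial_{ij}\psi=\rho^2\cB'(\psi),\qquad a_{ij}=\delta_{ij}-M^2e_ie_j .
\end{equation}

\begin{lem}\label{Ldata}
(i) If (\ref{sign}) holds, then $|\cB'|\le C\delta^{1/2}$ for all $m\in(\um,\bar m)$.

(ii) If $m\in[m_0,\bar m)$ and $\delta$ is small in terms of $m_0$, then $\|\cB'\|_{C^{0,1}}+\|\beta\|_{C^{0,1}}\le C(m_0)\delta$.
\end{lem}

\begin{pf}
We have $\cB'(\Psi(s))=B'(s)/j(s)$. Under (\ref{sign}), moving from $s$ in the direction in which $B$ decreases, one reaches a zero of $B'$ in $[0,1]$. Hence $B'(s)^2\le2\delta(B(s)-\uB)\le\delta u_0^2(s)$, which gives (i).

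In (ii), $u_0\ge C^{-1}$ because the oscillation of $u_0^2$ is at most $2\delta$. This gives the bound for $\cB'$. Next,
\[
\beta(\Psi(s))=-\cB'(\Psi(s))\int_0^s\partial_mj,\qquad
\partial_mj=\frac{w_0/u_0}{\int_0^1w_0/u_0}.
\]
Since $w_0'=-2B'/c^2(\rho_0)$, it is enough to prove $w_0|w_0'|\le C\delta\int_0^1w_0$. We have $|w_0'|,|w_0''|\le C'\delta$. Take an interval in $[0,1]$ of length $d=|w_0'(s)|/(4C'\delta)$ with endpoint $s$. On it $w_0'/w_0'(s)\in[3/4,5/4]$. As $w_0>0$ at the other endpoint, $w_0\ge w_0(s)/2$ on the quarter next to $s$. Thus $\int_0^1w_0\ge d\,w_0(s)/8$, as required.
\end{pf}

We shall often use the maximum principle in the following form. For a uniformly elliptic operator with bounded coefficients and no zeroth order term, in $\Omega$ or in a strip, a bounded subsolution does not exceed the supremum of its boundary values.

\section{Uniqueness, Far Fields and Existence below the Critical Mass Flux}\label{S3}

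In this section we assume either (\ref{sign}), or that $m\ge m_0$ and $\delta$ is small in terms of $m_0$ and $\Omega$.

If $\Mx\le M_0<1$, then (\ref{nondiv}) is uniformly elliptic. The H\"older gradient estimate for equations in two variables \cite[Chapter 12]{GT}, applied on unit pieces of $\bar\Omega$, gives
\begin{equation}\label{C1}
\|\psi\|_{C^{1,\mu}(\bar\Omega)}\le C_1\big(m+\|\cB'\|_{L^\infty}\big),
\end{equation}
where $\mu$ and $C_1$ depend only on $M_0$, $p$, $\uB$, $\|f_i\|_{C^{2,\alpha}}$ and $\inf(f_2-f_1)$. Schauder estimates then bound $\psi$ in $C^{2,\alpha}(\bar\Omega)$. So any sequence of horizontal translates of $\psi$ has a subsequence converging in $C^2_{\rm loc}$, up to the walls, to a solution of (\ref{P}) in a translate of $\Omega$ or in a strip. We call these \emph{limit solutions}.

\begin{lem}\label{Luniq}
Problem (\ref{P}) has at most one solution. A solution defines a subsonic flow with the properties in part 2 of Theorem \ref{T1}. If $m\ge m_0$ and $\delta$ is small, then $|\nabla\psi|\ge C^{-1}$ on $\partial\Omega$, with $C$ independent of $\Mx$.
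\end{lem}

\begin{pf}
Step 1. We show that $0<\psi<m$ in the interior and $\psi_{x_2}>0$ on the walls, also for limit solutions. Under (\ref{sign}) we have $-C(m-\psi)\le a_{ij}\partial_{ij}\psi\le C\psi$, and the strong maximum principle and the Hopf lemma apply.

If $m\ge m_0$, let $\underline\psi=\eta(e^{\Lambda(x_2-f_1)}-1)$, where $\Lambda=1+\sup|f_1''|$ and $\eta>0$ is so small that $\underline\psi\le m_0$. If $\sup(\underline\psi-\psi)>0$, then, after passing to a limit solution, the supremum is attained at an interior point. There $\nabla\underline\psi=\nabla\psi$ is orthogonal to $e$, so
\[
\eta\le a_{ij}\partial_{ij}\underline\psi\le a_{ij}\partial_{ij}\psi\le C\delta .
\]
This is false for small $\delta$. Hence $\psi\ge\underline\psi$. The same argument applies to $m-\psi$. This also proves the last assertion of the lemma.

Step 2. Let $\psi_1,\psi_2$ be solutions, extended by $0$ below $S_1$ and by $m$ above $S_2$. Let $t_*\ge0$ be the least number such that $\psi_1(x)\le\psi_2(x_1,x_2+t)$ in $\R^2$ for all $t\ge t_*$. Suppose that $t_*>0$. Take points at which the inequality fails for $t_k\uparrow t_*$, and pass to limit solutions. We obtain $\psi_1(x)\le\psi_2(x_1,x_2+t_*)$, with equality at a point of $\{f_1\le x_2\le f_2-t_*\}$. By Step 1, equality is impossible at the points of this set where $x_2=f_1$ or $x_2=f_2-t_*$. Near an interior contact point the difference solves a linear elliptic equation with bounded coefficients. By the strong maximum principle, equality spreads along a vertical segment down to $x_2=f_1$, a contradiction. Thus $t_*=0$. This proves uniqueness and $\psi_{x_2}\ge0$.

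Step 3. The function $\psi_{x_2}$ is a weak solution of a linear elliptic equation with bounded coefficients. By the Harnack inequality and Step 1 it is positive in $\bar\Omega$. The same holds for all limit solutions, so $\inf\psi_{x_2}>0$. In a strip the solution is unique by Step 2, hence independent of $x_1$, and then its pressure is constant by (\ref{euler}). In the upstream strip it is $\Psi(x_2)$. The convergence in the far fields follows.
\end{pf}

\begin{prop}\label{Pcont}
(i) A solution of (\ref{P}) persists under small changes of $(m,B,f_1,f_2)$ in $\R\times C^{1,\alpha}\times(C^{2,\alpha})^2$. The function $y$ defined by $\psi(x_1,y(x_1,s))=\Psi(s)$ depends smoothly on these data in $C^{2,\alpha}(\R\times[0,1])$.

(ii) Solvability passes to limits of $m$ in $(\um,\bar m)$ and of the nozzle in $C^{2,\alpha}$, provided $\Mx$ stays away from $1$.

(iii) If $m_0$, and then $\delta_0$, are small, then $m_0\in\cM$. Under (\ref{sign}), $(\um,m_0]\subset\cM$.
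\end{prop}

\begin{pf}
Since $\nabla\psi=j(s)(-y_{x_1},1)/y_s$, equation (\ref{nondiv}) becomes a uniformly elliptic equation
\[
A_{ik}(\nabla y,j,B)\partial_{ik}y=F(\nabla y,j,B,j',B'),\qquad y(\cdot,0)=f_1,\quad y(\cdot,1)=f_2,
\]
with smooth $A_{ik}$ and $F$. Its linearization has no zeroth order term, and is invertible in the H\"older spaces by the maximum principle and Schauder theory. The conditions $\inf y_s>0$ and $\Mx<1$ are open. So (i) follows from the implicit function theorem. Statement (ii) follows from the $C^{2,\alpha}$ bound.

For (iii), use the nozzles with walls $tf_1$ and $1-t+tf_2$, $0\le t\le1$. The set of $t$ for which there is a solution with $\Mx\le1/2$ contains $0$ and is closed. By (\ref{C1}) and Lemma \ref{Ldata}, such solutions have $\Mx\le1/4$ if $m_0$ and $\delta_0$ are small. So the set is also open.
\end{pf}

Define $\hat m=\sup\{m':[m_0,m')\subset\cM\}$. By Proposition \ref{Pcont} and (\ref{nec}), $m_0<\hat m\le\bar m$ and $\hat m\notin\cM$. If $\hat m<\bar m$, then (ii) forces $\Mx(m)\to1$ as $m\uparrow\hat m$. If $\hat m=\bar m$, this already holds for the upstream states. Parts 1--3 of Theorem \ref{T1} are proved.

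\section{Refined Estimates up to the Sonic State}\label{S4}

In Sections \ref{S4} and \ref{S5}, $m\in\cM$, $m\ge m_0$, and $B,f_1,f_2$ have bounded derivatives of all orders. Then so do the flow and its derivative in $m$. The constants $C$, those implicit in $O(\cdot)$, and the required smallness of $\delta$ depend only on $p$, $\uB$, $m_0$, $\|f_i\|_{C^4}$ and $\inf(f_2-f_1)$. \emph{They do not depend on $1-\Mx$.}

Write $e=(\cos\theta,\sin\theta)$ and $n=(-\sin\theta,\cos\theta)$, and set
\[
D=\frac1q\,\partial_e,\qquad N=\frac1{\rho q}\,\partial_n,\qquad
w=1-M^2,\qquad K=\frac{w}{\rho^2},\qquad \nu=\frac{\cB'(\psi)}{q^2}.
\]
Then $D\psi=0$ and $N\psi=1$. The normal momentum equation and the continuity equation read
\begin{equation}\label{nat}
k:=-D\theta=q^{-2}Np,\qquad N\theta=Kq^{-2}Dp .
\end{equation}
Bernoulli's law gives $\partial_nq=q\partial_e\theta+\rho\cB'$. Together with $[\partial_n,\partial_e]=(\partial_e\theta)\partial_e+(\partial_n\theta)\partial_n$ and $[N,D]\psi=0$, this yields
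\begin{equation}\label{comm}
DN=(N+\nu)D .
\end{equation}
Also, by (\ref{P}), for any functions $F$ and $G$,
\begin{equation}\label{div}
\Div\big(F\rho\bu+G\nabla\psi/\rho\big)=\rho q^2\big(DF+(N+\nu)G\big).
\end{equation}
Applying (\ref{comm}) to $\theta$, we get
\begin{equation}\label{peq}
(N+\nu)(q^{-2}Np)+D(Kq^{-2}Dp)=0 .
\end{equation}
Hence, as in \cite{CHWX},
\begin{equation}\label{pmax}
\inf_{\partial\Omega}p\le p\le\sup_{\partial\Omega}p .
\end{equation}
Formulas (\ref{nat})--(\ref{pmax}) hold for every subsonic flow with smooth data.

By Lemma \ref{Luniq}, $h(\rho)\le\bar B-C^{-1}$ on the walls, and so everywhere. Thus $q\ge C^{-1}$ in $\Omega$ for small $\delta$. Regard $q$ as a function of $p$ and $\cB$, and introduce
\[
\sigma=\int_{p(\varrho(\cB))}^{p}\frac{d\tilde p}{q^2(\tilde p,\cB)}>0,\qquad U=D\sigma=q^{-2}Dp,\qquad V=D^2\sigma .
\]
The quantities $p,\rho,q,M,w,K$ are smooth functions of $(\sigma,\cB)$ on a fixed compact set which includes the sonic states $\sigma=0$. Since $\rho_\sigma=M^2$, a direct calculation gives
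\begin{equation}\label{Ks}
K_\sigma=\frac{M^4}{\rho^3}\Big(2+\frac{\rho p''}{p'}\Big)\ge C^{-1},\qquad
w_\sigma=M^2\Big(\frac2\rho+\frac{M^2p''}{p'}\Big)\ge C^{-1}.
\end{equation}
So $K$ and $w$ are comparable to $\sigma$, and $\mathcal K=\int_0^\sigma K\,d\sigma$ is comparable to $\sigma^2$. Moreover $k=N\sigma+\cB'E(\sigma,\cB)$ with $E$ smooth, and (\ref{peq}) becomes
\begin{equation}\label{seq}
N^2\sigma+D^2\mathcal K=N^2\sigma+KV+K_\sigma U^2=\gamma_1(\sigma,\psi)N\sigma+\gamma_2(\sigma,\psi).
\end{equation}
Here $\gamma_1,\gamma_2$ and their derivatives in $\sigma$ are $O(\delta)$, by Lemma \ref{Ldata}.

The next proposition is the key estimate. Its one-sided bound is analogous to the estimate of Aronson and B\'enilan for the porous medium equation \cite{AB}.

\begin{prop}\label{Pkey}
If $\delta$ is small, then $|U|+|N\sigma|\le C$ and $V\ge-C$ in $\bar\Omega$.
\end{prop}

\begin{pf}
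Let $\cA=N^2+KD^2$. On a wall, $k=-\kappa/q$, where $\kappa$ is the curvature. Differentiating twice along the wall and using (\ref{comm}), we find
\begin{equation}\label{bc}
|N\sigma|\le C,\quad |NU|\le C(1+|U|),\quad |NV|\le C(1+U^2+|V|)\qquad\text{on }\partial\Omega .
\end{equation}

Step 1. We show that $\sigma$ has a uniform modulus of continuity $\varpi$. By (\ref{div}) and (\ref{peq}), $\Div(KU\rho\bu+k\nabla\psi/\rho)=0$. Test this with $\sigma\zeta^2(x_1)$, where $\zeta$ is a cutoff function. As $k$ is bounded on the walls,
\[
\int_{\Omega\cap\{|x_1-t|<1\}}|\nabla\sigma^{3/2}|^2\le C\int_{\Omega\cap\{|x_1-t|<1\}}\big(KU^2+(N\sigma)^2\big)\le C\qquad(t\in\R).
\]
Given a point of $\bar\Omega$ and a small $r$, the Courant--Lebesgue argument provides a circle about this point, of radius between $r$ and $\sqrt r$, on whose arc in $\bar\Omega$ the oscillation of $\sigma^{3/2}$ is at most $C|\log r|^{-1/2}$.

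The disc bounded by this circle misses one wall, say $S_2$. Fix a large $\lambda$. By (\ref{bc}), the functions $\pm\sigma+e^{\lambda\psi}$ have no local maximum on $S_1$. At an interior critical point $U=0$ and $|N\sigma|=\lambda e^{\lambda\psi}$, so $\cA(\pm\sigma+e^{\lambda\psi})>0$ by (\ref{seq}). Hence their maxima over the disc are attained on the arc. The oscillation of $\sigma$ in the disc therefore exceeds that on the arc by at most $C\sqrt r$. This gives $\varpi$.

Step 2. Let $\Lambda=\max\{1,\sup(-V)\}$, which is finite. Along an integral curve of $D$ we have $\sigma(t)-\sigma(0)\ge Ut-\Lambda t^2/2$, where $U=U(0)$. Take $t=U/\Lambda$. Since $\sigma$ is bounded, we get first $|t|\le C\Lambda^{-1/2}$, and then
\begin{equation}\label{Ub}
U^2\le2\Lambda\,\varpi(C\Lambda^{-1/2})=o(\Lambda).
\end{equation}
Here $o(\cdot)$ refers to $\Lambda\to\infty$ and is uniform over all flows under consideration. By (\ref{seq}), $N^2\sigma\le C\Lambda+C\delta|N\sigma|$. Integrating along $N$ from each of the two walls gives
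\begin{equation}\label{Nb}
|N\sigma|\le C\Lambda .
\end{equation}
It remains to bound $\Lambda$.

Step 3. Apply $D$ and $D^2$ to (\ref{seq}), and use (\ref{comm}) and (\ref{Nb}). No derivative of $\cB$ beyond the second appears, and we obtain
\begin{align}
&\cA U+3K_\sigma UV+K_{\sigma\sigma}U^3=O(\delta)\big(|NU|+\Lambda|U|\big),\label{Ueq}\\
&\cA V+4K_\sigma U\,DV+3K_\sigma V^2+6K_{\sigma\sigma}U^2V+K_{\sigma\sigma\sigma}U^4\nonumber\\
&\hspace{3cm}=O(\delta)\big(|NV|+|U||NU|+\Lambda(|V|+U^2)\big).\label{Veq}
\end{align}
Let $Z=U^2-V+\Lambda\omega(\psi/m)$, where $\omega$ is a fixed smooth function with $0\le\omega\le1/8$ and with $\omega'(0)=-\omega'(1)$ large and positive. Suppose that $\Lambda$ is large. We have $\sup Z\ge\Lambda$, while $U,V\to0$ as $|x_1|\to\infty$. So $Z$ attains its maximum, and by (\ref{Ub}), $\Lambda/2\le-V\le\Lambda$ at that point.

If the point were on a wall, then $|N(U^2-V)|\le C\Lambda$ by (\ref{bc}), and $Z$ would increase into $\Omega$ by the choice of $\omega$. So the point is interior, and there
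\[
DV=2UV,\qquad NV=2U\,NU+O(\Lambda).
\]
Now (\ref{Ub}), (\ref{Ueq}) and (\ref{Veq}) give
\[
0\ge\cA Z\ge2(NU)^2+3K_\sigma V^2-C|U||NU|-C\delta\Lambda^2-o(\Lambda^2)\ge\big(C^{-1}-C\delta-o(1)\big)\Lambda^2 .
\]
For small $\delta$ this bounds $\Lambda$.
\end{pf}

Let $\xi$ be constant on the integral curves of $N$, with $D\xi=1$ on $S_1$. Then $(\xi,\psi)\in\R\times[0,m]$ are coordinates on $\bar\Omega$, and by (\ref{comm}),
\[
\partial_\psi=N,\qquad \partial_\xi=HD,\qquad H=\exp\int_0^\psi\nu\,d\psi .
\]
Proposition \ref{Pkey} and (\ref{Ks}) show that $H-1$, $H_\xi$ and $H_\psi$ are $O(\delta)$, and that
\begin{equation}\label{semi}
|\sigma_\xi|+|w_\xi|\le C,\qquad \sigma_{\xi\xi}\ge-C,\qquad w_{\xi\xi}\ge-C,\qquad \sigma_{\psi\psi}\le C(\sigma+\delta).
\end{equation}
The last inequality comes from (\ref{seq}). We deduce that a nearly sonic interior maximum of $M$ can occur only on a nearly sonic, nearly flat cross section.

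\begin{lem}\label{Lflat}
Let $\delta\le\epsilon\le1$, and let $z_0\in\Omega$ be a point at which $\nabla M=0$ and $w\le\epsilon$. Normalize $\xi(z_0)=0$ and put $\ell=(\epsilon+\xi^2)^{1/2}$. Then
\[
\sigma\le C\ell^2,\qquad |\nabla\sigma|+|\nabla\theta|+|\theta-\theta(z_0)|\le C\ell\qquad\text{in }\bar\Omega .
\]
\end{lem}

\begin{pf}
We may assume $\ell\le2$. At $z_0$ we have $\sigma+|\sigma_\psi|\le C\epsilon$. The last inequality in (\ref{semi}) and Gronwall's inequality give $\sigma\le C\epsilon$ on $\{\xi=0\}$.

Let $I(\xi)=\int_0^m\mathcal K\sin(\pi\psi/m)\,d\psi\ge0$. By (\ref{seq}), $\mathcal K_{\xi\xi}=-H^2\sigma_{\psi\psi}+O(\delta)$. Integrate by parts once, replace $H$ by $1$ at a cost $O(\delta)$, and integrate by parts again. The boundary terms are nonpositive, so
\[
I''\le C\int_0^m\sigma\sin(\pi\psi/m)\,d\psi+C\delta\le C\sqrt I+C\delta .
\]
For $I_t=\max_{|\xi|\le t}I$, Taylor's formula applied to $I(\xi)+I(-\xi)$ gives $I_t\le C\epsilon^2+Ct^2(\sqrt{I_t}+\delta)$. Hence $I\le C\ell^4$.

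Fix $\xi$ and let $\sigma_*=\max_\psi\sigma$. If $\sigma_*\ge\delta$, then $\sigma_{\psi\psi}\le C\sigma_*$. Since $\sigma\ge0$, comparison with a chord issuing from the maximum point shows that $\sigma\ge\sigma_*/4$ on an interval of length $C^{-1}$. So $\sigma_*^2\le CI$. In all cases $\sigma\le C\ell^2$. The inequality $\sigma(\xi\pm\ell,\psi)\ge\pm\ell\sigma_\xi(\xi,\psi)-C\ell^2$ now gives $|\sigma_\xi|\le C\ell$.

Let $d(\xi)=(Hk)(\xi,0)-(Hk)(\xi,m)$. Since $k=-\kappa/q$ on the walls, $|d'|\le C$. Equation (\ref{peq}) reads $(Hk)_\psi+(KU)_\xi=0$, so $d$ is the derivative of $\int_0^mKU\,d\psi=O(\ell^3)$. Averaging over $[\xi,\xi+\ell]$ gives $|d|\le C\ell$, that is,
\[
|\sigma_\psi(\xi,0)-\sigma_\psi(\xi,m)|\le C\ell .
\]
Since $\sigma_{\psi\psi}\le C\ell^2$ and the mean of $\sigma_\psi(\xi,\cdot)$ is $O(\ell^2)$, we get $|\sigma_\psi|\le C\ell$. The bounds for $\theta$ follow from (\ref{nat}).
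\end{pf}

\section{Dependence of the Flow on the Mass Flux}\label{S5}

A subscript $m$ denotes the derivative in $m$ at a fixed point of $\bar\Omega$. Thus $\psi_m=0$ on $S_1$ and $\psi_m=1$ on $S_2$. Let $b_*=\cB'\psi_m+\beta$ be the variation of the Bernoulli function. Differentiating Bernoulli's law gives
\begin{equation}\label{pm}
p_m=-\rho q^2\Pi,\qquad \Pi=\frac{N\psi_m-b_*/q^2}{w}.
\end{equation}
Differentiating the equation in (\ref{P}) and using (\ref{div}) gives
\begin{equation}\label{lin0}
D(\rho^{-2}D\psi_m)+(N+\nu)\big(\Pi+b_*/q^2\big)=-\nu M^2\Pi+(\cB''\psi_m+\beta')/q^2 .
\end{equation}
We first remove the singular term $b_*/w$. Let $c_*=c(\varrho(\cB(\psi)))$ be the critical speed. By (\ref{Ks}), $q^{-2}-c_*^{-2}=wF_*(\sigma,\cB)$ with $F_*$ smooth. Define $\phi$ by $\psi_m=s_1(\psi)\phi+s_2(\psi)$, where
\[
c_*^2s_1'=\cB's_1,\quad s_1(0)=1,\qquad c_*^2s_2'=\cB's_2+\beta,\quad s_2(0)=0 .
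\]
Then $s_1-1$ and $s_2$ are $O(\delta)$, and $N\psi_m-b_*/c_*^2=s_1N\phi$. Therefore
\begin{equation}\label{Pi}
\Pi=s_1\frac{N\phi}{w}-F_*b_*,\qquad b_*=O(\delta)(1+|\phi|),\qquad Nb_*=\cB's_1N\phi+O(\delta)(1+|\phi|).
\end{equation}
Since $|N\sigma|\le C$, equation (\ref{lin0}) takes the form
\begin{equation}\label{lin}
\cL\phi:=D(\rho^{-2}D\phi)+N\Big(\frac{N\phi}{w}\Big)+\gamma_3\frac{N\phi}{w}=g,\qquad
|\gamma_3|\le C\delta,\quad |g|\le C\delta(1+|\phi|).
\end{equation}
Moreover $\phi=0$ on $S_1$, and $\phi$ equals a constant $\phi_2=1+O(\delta)$ on $S_2$.

\begin{lem}\label{Lhopf}
If $\delta$ is small, then $|\phi|+|\psi_m|\le C$ in $\Omega$ and $p_m\le-C^{-1}$ on $\partial\Omega$. In the situation of Lemma \ref{Lflat}, $p_m\le-C^{-1}\ell^{-2}$ on $\partial\Omega$.
\end{lem}

\begin{pf}
Let $\chi=1$ or, in the situation of Lemma \ref{Lflat}, $\chi=1+\ell^{-2}$. By (\ref{semi}) and that lemma,
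\[
\chi w\le C,\qquad |(\chi w)_\xi|\le C\chi,\qquad (\chi w)_{\xi\xi}\ge-C\chi .
\]
Note that $D(\rho^{-2}Df)=(\rho H)^{-2}f_{\xi\xi}+O(1)f_\xi$. Hence, for a large fixed $\lambda$, the function
\[
\Phi(\xi,\psi)=\chi(\xi)\int_0^\psi w(\xi,t)e^{\lambda t}\,dt
\]
satisfies $\cL\Phi\ge(\lambda-C)\chi e^{\lambda\psi}\ge1$ and $0\le\Phi\le C$. The maximum principle for $\pm\phi+\Phi\sup|g|$ gives $\sup|\phi|\le C+C\delta\sup|\phi|$. So $|\phi|\le C$ and $|g|\le C\delta$.

Fix $\eta>0$ with $\eta\Phi\le1/2$. For small $\delta$ we have $\cL(\eta\Phi)\ge g$, and thus $\phi\ge\eta\Phi$. Consequently $N\phi/w\ge\eta\chi$ on $S_1$. The same argument for $\phi_2-\phi$, with the walls interchanged, gives this inequality on $S_2$. Now use (\ref{pm}) and (\ref{Pi}).
\end{pf}

As a function of $(p,\cB)$, the Mach number satisfies $M_p\le-C^{-1}$. So Lemma \ref{Lhopf} says that $M$ increases with $m$ on the walls. We turn to interior maxima, beginning with the nearly sonic ones.

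\begin{prop}\label{Pint}
There is $\epsilon>0$ such that, if $\delta$ is small, then $M_m(z_0)\ge1$ at every point $z_0\in\Omega$ where $\nabla M=0$ and $w\le\epsilon$.
\end{prop}

\begin{pf}
We work in the region $|\xi|\le r$, with $\xi$ and $\ell$ as in Lemma \ref{Lflat}. We shall choose $r$ small, then $\epsilon\ll r^2$, and then $\delta\le\epsilon$. The constants $C$ do not depend on these numbers. Take Cartesian coordinates $(x,y)$ with origin $z_0$ and with the $x$-axis along $\bu(z_0)$. In this proof $u,v,\theta$ refer to these axes, so $|\theta|\le Cr$.

Step 1. We construct coordinates in which the linearized system has no lower order terms. Put $T=\tan\theta$, and regard $R=1/(\rho u)$ and $v$ as functions of $(p,T,\cB)$. By (\ref{euler}), the forms
\begin{equation}\label{closed}
dy=T\,dx+R\,d\psi,\qquad p\,dx-v\,d\psi,\qquad u\,d\psi-y\,dp
\end{equation}
are closed. For two functions $A$ and $\Gamma$, to be thought of as variations of $p$ and $T$, define
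\[
\omega_1=\Gamma\,dx+(R_pA+R_T\Gamma)\,d\psi,\qquad \omega_2=A\,dx-(v_pA+v_T\Gamma)\,d\psi .
\]
One computes $R_T=-v_p=\sin\theta/(\rho q)$, $R_p=K/(q^3\cos\theta)$ and $v_T=q\cos^3\theta$. Hence
\[
\omega_1=\Gamma\pi_1+WA\pi_2,\qquad \omega_2=A\pi_1-\Gamma\pi_2,
\]
where
\[
\pi_1=dx+\frac{\sin\theta}{\rho q}\,d\psi,\qquad \pi_2=q\cos^3\theta\,d\psi,\qquad W=\frac{K}{q^4\cos^4\theta}.
\]
The frame dual to $\pi_1,\pi_2$ is $E_1=(q/\cos\theta)D$, $E_2=N/(q\cos^3\theta)$. Note that $E_1$ is $\partial_x$ at fixed $\psi$. By (\ref{closed}), the choice $(A,\Gamma)=(E_1p,E_1T)$ gives $\omega_1=dT$ and $\omega_2=dp$.

Now define $X=x+yT$, and $Y$ by $dY=u\,d\psi-y\,dp$ and $Y(z_0)=0$. Let
\[
A_0=yE_1p,\qquad \Gamma_0=1+T^2+yE_1T,\qquad J=\Gamma_0^2+WA_0^2 .
\]
The pair $(A_0,\Gamma_0)$ is the variation produced by a rotation about $z_0$. It follows from the formulas above that
\begin{equation}\label{XY}
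\begin{aligned}
dX&=\Gamma_0\pi_1+WA_0\pi_2,& dY&=-A_0\pi_1+\Gamma_0\pi_2,\\
\partial_X&=(\Gamma_0E_1+A_0E_2)/J,\qquad& \partial_Y&=(\Gamma_0E_2-WA_0E_1)/J .
\end{aligned}
\end{equation}
By Lemma \ref{Lflat}, $A_0=O(\ell)$, $\Gamma_0=1+O(\ell)$ and $W=O(\ell^2)$. So $X_\xi$ and $\partial_Y\psi$ are comparable to $1$, and $X_\psi=O(\ell^3)$. Hence, for some $r_1$ comparable to $r$, each level curve of $X$ with $|X|\le r_1$ joins the two walls, and $Y$ increases along it. Thus $(X,Y)$ are coordinates on
\[
G=\{|X|\le r_1,\ Y_1(X)\le Y\le Y_2(X)\},\qquad |Y_i|\le C,
\]
where $Y=Y_i(X)$ describes $S_i$. In $G$, $\ell^2$ is comparable to $\epsilon+X^2$.

For arbitrary $(A,\Gamma)$ put $\tilde A=(A\Gamma_0-\Gamma A_0)/J$ and $\tilde\Gamma=(\Gamma\Gamma_0+WAA_0)/J$. Then
\begin{equation}\label{om}
\omega_1=\tilde\Gamma\,dX+W\tilde A\,dY,\qquad \omega_2=\tilde A\,dX-\tilde\Gamma\,dY .
\end{equation}
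If $d\omega_i=g_i\,dX\wedge dY$, elimination of $\tilde\Gamma$ gives
\begin{equation}\label{Leq}
L\tilde A=\partial_Xg_1-\partial_Yg_2,\qquad\text{where}\quad Lf:=(Wf)_{XX}+f_{YY}.
\end{equation}
In particular, $Lp_X=0$.

Step 2. We apply this to the variation in $m$. Keep the axes fixed, and let a dot denote the derivative in $m$ at fixed $(x,\psi)$. Thus $\dot f=f_m+\dot y\,\partial_yf$, where $\dot y=-\psi_m/(\rho u)$ is bounded by Lemma \ref{Lhopf}. Take $(A,\Gamma)=(\dot p,\dot T)$ and set $Q=-\tilde A$. Since $y=T=0$ at $z_0$, we have $Q(z_0)=-\dot p(z_0)$. Differentiating the first two forms in (\ref{closed}) gives
\[
\omega_1=d\dot y-\beta R_{\cB}\,d\psi,\qquad d\omega_2=d(\beta v_{\cB}\,d\psi).
\]
Therefore $g_1=-\beta E_1(R_{\cB})/(Jq\cos^3\theta)$ and $g_2=\beta E_1(v_{\cB})/(Jq\cos^3\theta)$.

Let $\cN=|V|+|NU|$. By (\ref{nat}), (\ref{comm}) and (\ref{seq}), all second derivatives of $\sigma$ and $\theta$ are $O(1+\cN)$. So (\ref{Leq}), (\ref{om}) and Lemma \ref{Ldata} give
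\begin{equation}\label{Q1}
|LQ|\le C\delta(1+\cN),\qquad \Big|\int_{Y'}^{Y''}WQ\,dY\Big|\le C
\end{equation}
in $G$, the latter for every segment on which $X$ is constant. On the walls $T_m=0$, so $\dot T=O(1)$, while $\dot p=p_m+O(1)$. With $\chi=(\epsilon+X^2)^{-1}$ and $r$ small, Lemma \ref{Lhopf} gives
\begin{equation}\label{Q2}
Q\ge C^{-1}\chi\qquad\text{on }Y=Y_1(X)\text{ and }Y=Y_2(X).
\end{equation}

Step 3. We construct a subsolution. By (\ref{XY}), $\partial_X=\mu_1D+\mu_2N$ and $\partial_Y=\mu_3N+\mu_4D$. Here $\mu_1,\mu_3$ are comparable to $1$, $\mu_2,\mu_4=O(r)$, and $\nabla\mu_i=O(1+\cN)$. By Lemma \ref{Lflat}, $\nabla p$ and $\nabla W$ are $O(\ell)$. As a function of $(\sigma,\theta,\cB)$, $W$ satisfies $W_\sigma\ge C^{-1}$ and $W_\theta=O(r)$. Hence
\[
W_{XX}=\mu_1^2W_\sigma V+O(1+r\cN),\qquad p_{XY}=\mu_1\mu_3q^2NU+O(1+r\cN).
\]
Since $V\ge-C$, it follows that
\[
W_{XX}\ge C^{-1}|V|-C-Cr\cN,\qquad p_{XY}^2\ge C^{-1}|NU|-C-Cr\cN .
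\]
Let $Z=\cosh(\lambda Y)+p_X^2$. Using $Lp_X=0$, we compute
\[
LZ=\lambda^2\cosh(\lambda Y)+W_{XX}\big(\cosh(\lambda Y)-p_X^2\big)+2Wp_{XX}^2+2p_{XY}^2 .
\]
Also $|\chi'|\le C\chi/\ell$, $|\chi''|\le C\chi/\ell^2$ and $|Z_X|\le C\ell(1+\cN)$, so
\[
|L(\chi Z)-\chi LZ|=|2\chi'(WZ)_X+\chi''WZ|\le C\chi\big(\cosh(\lambda Y)+r\cN\big).
\]
Fix $\lambda$ large and then $r$ small. We obtain $L(\chi Z)\ge C^{-1}\chi(1+\cN)$ and $1\le Z\le C$. By (\ref{Q2}) there is $\eta\ge C^{-1}$ such that $\uQ=\eta\chi Z$ satisfies $2\uQ\le Q$ on the walls. For small $\delta$, (\ref{Q1}) gives
\begin{equation}\label{sub}
L(t\uQ-Q)\ge0\quad\text{in }G,\qquad 1/2\le t\le1 .
\end{equation}

Step 4. We claim that $Q(z_0)\ge\uQ(z_0)/2$. Nothing is known pointwise on the sides $X=\pm r_1$, so we use an integral comparison. Put $P=Q/\uQ$, and for $t\in[1/2,1]$ define
\[
I_t(X)=\max_{Y_1(X)\le Y'\le Y''\le Y_2(X)}\int_{Y'}^{Y''}W(t\uQ-Q)\,dY .
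\]
This function is continuous, and $0\le I_t\le C$ by (\ref{Q1}) and $W\chi\le C$.

Suppose that $I_t(X)>0$, and let $(Y',Y'')$ be a maximizing pair. The integrand is negative near the walls, so both points are interior. At both of them $P=t$. Moreover $\partial_Y(t\uQ-Q)$ is nonnegative at $Y'$ and nonpositive at $Y''$. Keeping $Y',Y''$ fixed and using (\ref{sub}), we get at this $X$
\begin{equation}\label{gain}
\frac{d^2}{dX^2}\int_{Y'}^{Y''}W(t\uQ-Q)\,dY\ge(\uQ\,|P_Y|)(X,Y')\ge\eta\chi(X)\,\iota(X,t),
\end{equation}
where $\iota(X,t)=\min\{|P_Y(X,Y)|:P(X,Y)=t\}$. Thus at every interior point $I_t$ is touched from below by a smooth function with nonnegative second derivative at that point; where $I_t=0$ we use the zero function. Hence $I_t$ is convex, and $I_t''\ge\eta\chi\iota$ almost everywhere on $\{I_t>0\}$.

Assume that $P(z_0)<1/2$. Then $I_{1/2}(0)>0$. By convexity $I_{1/2}>0$ on $[0,r_1]$ or on $[-r_1,0]$, say on the former. For such $X$, all $I_t(X)$ are positive and $P(X,\cdot)$ takes every value in $[1/2,1]$. Sard's theorem and the area formula give
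\[
\int_{1/2}^1\frac{dt}{\iota(X,t)}\le\int_{1/2}^1\sum_{P(X,Y)=t}\frac{1}{|P_Y|}\,dt\le Y_2-Y_1\le C .
\]
By the Cauchy--Schwarz inequality, $\int_{1/2}^1\iota\,dt\ge C^{-1}$. On the other hand, a convex function on $[-r_1,r_1]$ with values in $[0,C]$ has $\int_0^{r_1/2}I_t''\,dX\le C/r_1$. Integrating in $t$, we arrive at
\[
\frac{1}{C\sqrt\epsilon}\le\int_0^{r_1/2}\frac{dX}{\epsilon+X^2}\le\frac{C}{r_1}.
\]
This is false if $\epsilon/r^2$ is small, and the claim is proved.

Thus $\dot p(z_0)\le-1/(C\epsilon)$. Since $\nabla M(z_0)=0$, we conclude that at $z_0$
\[
M_m=\dot M=M_p\dot p+M_{\cB}\beta\ge\frac1{C\epsilon}-C\delta\ge1
\]
for small $\epsilon$.
\end{pf}

\begin{lem}\label{Lint}
If $\delta$ is small, then $M_m(z_0)\ge C^{-1}$ at every $z_0\in\Omega$ with $M(z_0)=\Mx$.
\end{lem}

\begin{pf}
Otherwise there is a sequence of flows with $\delta\to0$, in nozzles with the same bounds, and of interior maximum points $z_i$ with $\limsup M_m(z_i)\le0$. By Proposition \ref{Pint} we may assume that $w\ge\epsilon$ everywhere, so the equations are uniformly elliptic. After horizontal translations, a subsequence of the stream functions converges in $C^2_{\rm loc}$ up to the walls, and $z_i\to z$.

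The limit is a potential flow in which $\sigma$ attains its infimum at $z$, with $\nabla\sigma(z)=0$. By (\ref{seq}), the strong maximum principle and the Hopf lemma, $\sigma$ is constant. By (\ref{nat}) so is $\theta$. Hence the limit is a uniform flow in a straight strip. The functions $\phi$ are bounded, so by (\ref{lin}) a subsequence converges in $C^1_{\rm loc}$, up to the walls, to a bounded solution of the limit equation with boundary values $0$ and $1$. This solution is $\psi/m$. By (\ref{pm}) and (\ref{Pi}),
\[
M_m(z_i)=(M_pp_m+M_{\cB}b_*)(z_i)\to-M_p\frac{\rho q^2}{mw}>0,
\]
a contradiction.
\end{pf}

\section{Sharpness of the Critical Mass Flux}\label{S6}

\begin{prop}\label{Pmono}
Let $\|f_i\|_{C^{3,1}(\R)}<\infty$ and let $\delta$ be small. If $m'\ge m_0$ and $[m',m'']\subset\cM$, then $\Mx(m'')-\Mx(m')\ge C^{-1}(m''-m')$.
\end{prop}

\begin{pf}
First let the data be smooth, as in Sections \ref{S4} and \ref{S5}. Regard $p$ and $M$ as functions of $(x_1,s)$. By Lemma \ref{Luniq} they extend continuously to the compact set $[-\infty,\infty]\times[0,1]$, and by Proposition \ref{Pcont} they are $C^1$ in $m$ in the supremum norm. We claim that $\partial_mM\ge C^{-1}$ at every maximum point of $M$ in this set, the derivative being taken at fixed $(x_1,s)$.

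At a finite interior point, $\nabla M=0$, so $\partial_mM=M_m$ and Lemma \ref{Lint} applies. In the other cases we use $\partial_mM=M_p\partial_mp$, which holds because $B(s)$ does not depend on $m$. For $s=0,1$, Lemma \ref{Lhopf} gives $\partial_mp\le-C^{-1}$. At $x_1=\pm\infty$ the pressure is independent of $s$ for every $m$, so the bound on the walls extends to all $s$. This proves the claim. Therefore the continuous function $\Mx$ has lower right derivative at least $C^{-1}$, and the proposition follows for smooth data.

In general, approximate $B$ in $C^{1,\alpha}$ and $f_i$ in $C^{2,\alpha}$ by mollification, keeping (\ref{nozzle}), $\min B=\uB$, $\|B'\|_{C^{0,1}}\le2\delta$ and a uniform bound for $\|f_i\|_{C^4}$. By Proposition \ref{Pcont}(i) and the compactness of $[m',m'']$, the approximate problems are eventually solvable on the whole interval, and their functions $\Mx$ converge. Since $C$ is uniform, the inequality passes to the limit.
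\end{pf}

This proves (\ref{mono}). Suppose now that $\cM$ contains a number greater than $\hat m$. It lies in a component $(m_*,m^*)$ of $\cM$ with $\hat m\le m_*<\bar m$ and $m_*\notin\cM$. By Proposition \ref{Pmono}, $\Mx(m)$ decreases as $m\downarrow m_*$, so it stays away from $1$. Then $m_*\in\cM$ by Proposition \ref{Pcont}(ii), a contradiction. The proof of Theorem \ref{T1} is complete.

\section{A Nozzle with a Disconnected Set of Mass Fluxes}\label{S7}

We now prove Theorem \ref{T2}. A shear layer near the lower wall drives the flow in a deep pocket, and does so most strongly at an intermediate flux. A nearly sharp corner at the bottom of the pocket makes this flow sonic first. We choose a small constant $t_2$, then a large $A$, and last a small $\tau$. Constants $C$ are independent of $A$, $\tau$ and the rounding parameter $\varepsilon$ below, and constants $C_A$ may depend on $A$.

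Step 1. The data. Let $b_0$ be smooth, with $b_0=1$ on $(-\infty,1]$, $b_0'<0$ on $(1,2)$ and $b_0=0$ on $[2,\infty)$. Put $t_1=1/A$, $t_3=A$, and
\[
B(s)=\uB+\tau^2b_0(As).
\]
Then $B'(0)=B'(1)=0$ and $\delta\le CA^2\tau^2$. Let $m_1<m_2<m_3$ be the fluxes of the upstream states $u_0^2=\tau^2(A^2t_i^2+2b_0(As))$. For a subsonic flow with flux $m_i$, set $Z_i=\psi/(\tau\bar\varrho(\uB))$. In the upstream, $Z_i/(t_iAs)$ lies in $(1/2,2)$, and for $i=2$ it is close to $1$ when $A$ is large and $\tau$ is small. So by (\ref{nondiv}),
\[
a_{jk}\partial_{jk}Z_i=-g_i,\qquad 0\le Z_i\le CA^2,\qquad 0\le g_i\le C/t_i .
\]
Moreover $\cB=\bar B$ where $Z_i\le t_i/2$, and $g_i=0$ where $Z_i\ge4t_i$. Finally, $g_2\ge1/(C_2t_2)$ where $5/4\le Z_2/t_2\le7/4$, with $C_2$ independent of $t_2$.

Let $\zeta$ be smooth and convex, with $\zeta(t)=|t|$ for $|t|\ge1$. The nozzle $\Omega_\varepsilon$ has $f_2=1$ and a smooth $f_1\le0$ with
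\[
f_1=-A-\varepsilon\zeta(x_1/\varepsilon)\ \text{ for }|x_1|\le3,\qquad f_1=0\ \text{ for }|x_1|\ge4,
\]
and $f_1$ is independent of $\varepsilon$ for $|x_1|\ge3$. Use polar coordinates $(r,\vartheta)$ about $O=(0,-A)$, with $\vartheta=0$ pointing upward. Then $\Omega_\varepsilon$ contains the sector $\{r<3,\ |\vartheta|<3\pi/4\}$, whose sides lie on the wall for $r\ge2\varepsilon$. Let $d$ be the distance to these sides. We take $0<\varepsilon\le\varepsilon_0=r_0/10$, where $r_0=\eta/A$ and the constant $\eta$ is fixed below.

Step 2. Estimates near the corner. Where $Z_i$ is touched in the interior by a $C^2$ function $F$, we have $a_{jk}=\delta_{jk}+O(\tau^2|\nabla F|^2)$, however close to sonic the flow may be elsewhere. Hence a $C^2$-bounded family of uniformly strict barriers for the Laplacian can be used for $Z_i$ once $\tau$ is small. All barriers below are of this kind, with bounds depending only on $A$. We claim that, whenever the flows exist,
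\begin{align}
&Z_i\le\frac1{2A}\ \text{ for }r\le2r_0,\qquad Z_i\le Cd\ \text{ on }r=r_0\qquad(i=1,3),\label{up}\\
&Z_2\ge C^{-1}r_0^{-1/4}d\ \text{ on }r=2r_0 .\label{low}
\end{align}

Let $F_0=CA^2e^{x_2/8}\cos(x_1/4)$. In $\Omega_\varepsilon\cap\{x_2<0\}$, compare $Z_1$ with $F_0+4/A$, and $Z_3$ with $F_0+CA^{-1}\cos(x_1/4)$. This gives $Z_i\le C/A$ for $r\le3$ and $i=1,3$. Also $g_i\le CA$. The disc of radius $r_0$ about $z=O-(0,3r_0)$ lies below the wall. Let $-\Delta F=C$ in $\{\eta<|x|<1\}$, with $F=0$ on the inner circle and $F=C$ on the outer one. For large $C$ we get $Z_i\le A^{-1}F(A(x-z))$ when $|x-z|\le1/A$. Since $F=O(1/|\log\eta|)$ for $|x|\le5\eta$, the first bound in (\ref{up}) holds for a fixed small $\eta$. The second follows from the usual exterior disc barriers at scale $r_0$. Such barriers also give
\begin{equation}\label{far}
|\nabla Z_i|\le C_A\qquad\text{on }\partial\Omega_\varepsilon\cap\{r\ge r_0\}.
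\end{equation}

For (\ref{low}), take a smooth radial function $F$ on the closed unit disc which is positive inside and zero on the boundary, with $F\le7/4$, and with $\Delta F>0$ where $F\le5/4$. If $t_2$ is small, then $t_2\Delta F>-1/(2C_2t_2)$, so no translate of $t_2F$ can touch $Z_2$ from below at an interior point. Slide its center down the $x_2$-axis from $(0,2)$ to $O+(0,1)$. Since $Z_2>2t_2$ on $S_2$ for large $A$, no contact occurs. Hence $Z_2\ge C^{-1}$ on the disc of radius $1/2$ about $O+(0,1)$.

As $Z_2$ is a nonnegative supersolution, Hopf's barrier along chains of discs in the sector gives $Z_2\ge C^{-1}d$ on $r=1$, and
\begin{equation}\label{side}
|\nabla Z_2|\ge C^{-1}\qquad\text{on the sides of the sector for }2\varepsilon\le r\le1 .
\end{equation}
The function $r^{3/4}\cos(2\vartheta/3)-r_0^{3/4}/2$ is strictly subharmonic where it is nonnegative. Comparing $Z_2$ with a small multiple of it in $r<1$, we get $Z_2\ge C^{-1}r_0^{3/4}$ on the disc of radius $r_0/2$ about $O+(0,2r_0)$. A chain of discs at scale $r_0$ now gives (\ref{low}).

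Step 3. Comparison of the Mach numbers. Let $i=1$ or $3$. Suppose that $Z_2$ exists in $\Omega_\varepsilon$ and $Z_i$ exists in $\Omega_{\varepsilon/2}$, with maximal Mach numbers $\Mx_2(\varepsilon)$ and $\Mx_i(\varepsilon/2)$. The function
\[
\tilde Z(x)=\tfrac12Z_2\big(O+2(x-O)\big)
\]
is defined in $\Omega_{\varepsilon/2}\cap\{r\le r_0\}$ and vanishes on the wall. For large $A$, (\ref{up}) and (\ref{low}) give $Z_i\le\tilde Z$ on $r=r_0$. On the set $\{Z_i>\tilde Z\}$, (\ref{up}) shows that both functions describe subsonic potential flows with the Bernoulli constant $\bar B$. By the comparison principle this set is empty. Hence the flow $Z_i$ has $M\le\Mx_2(\varepsilon)$ on the part $r\le r_0$ of the wall.

Now use (\ref{pmax}). If the infimum of the pressure is attained on this part of the wall, then $M$ is largest there, since the Bernoulli function is also largest there. Otherwise (\ref{far}) gives $M\le C_A\tau$ everywhere. Thus
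\begin{equation}\label{cmp}
\Mx_i(\varepsilon/2)\le\max\{1/2,\Mx_2(\varepsilon)\},\qquad i=1,3 .
\end{equation}

Step 4. The flux $m_2$ is not admissible for small $\varepsilon$. By (\ref{nat}),
\[
dp\wedge d\theta=\rho q^2\big((\partial_e\theta)^2+(\partial_n\theta)^2/w\big)\,dx_1\wedge dx_2 .
\]
By Stokes' theorem and the far field behavior, the integral of this form over $\Omega_\varepsilon$ is at most $\sup p$ times the total curvature of the walls. So $\int q^2|\nabla\theta|^2\le C_A$. Furthermore
\[
\nabla\psi=\rho q\,n,\qquad \partial_e(\rho q)=-\rho q\,\partial_n\theta,\qquad \partial_n(\rho q)=\rho^2\cB'+w\rho q\,\partial_e\theta .
\]
Hence $\int_{\Omega_\varepsilon\cap\{r<1\}}|\nabla^2\psi|^2\le C_A$. On the two sides of the sector $\nabla\psi$ points in orthogonal directions. By (\ref{side}), its oscillation on each arc of radius $r\in(2\varepsilon,1)$ is at least $\tau/C$. Therefore $\tau^2\log(1/(2\varepsilon))\le C_A$, which fails for small $\varepsilon$.

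Step 5. Conclusion. Fix $\tau$ so small that $\delta\le\delta_1$, that the preceding steps apply, and that, by Proposition \ref{Pcont}(iii), all three flows exist for $\varepsilon\in[\varepsilon_0/2,\varepsilon_0]$. Since (\ref{sign}) holds, Lemma \ref{Luniq} and Proposition \ref{Pcont}(i),(ii) apply in every $\Omega_\varepsilon$. By Step 4 and openness, there is a largest $\varepsilon_*\in(0,\varepsilon_0/2)$ for which $m_2$ is not admissible. The function $\Mx_2$ is continuous and less than $1$ on $(\varepsilon_*,\varepsilon_0]$. By (\ref{cmp}) and Proposition \ref{Pcont}, the flows with fluxes $m_1$ and $m_3$ can be continued to all $\varepsilon\in(\varepsilon_*/2,\varepsilon_0]$. In $\Omega_{\varepsilon_*}$, therefore, $m_1,m_3\in\cM$ and $m_2\notin\cM$. This proves Theorem \ref{T2}.

\end{document}
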